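# The linkage theorem by cancellation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linkage theorem of Gluesing-Luerssen and Troha builds a constant-dimension subspace code from two shorter codes and a rank-metric code. Existing proofs sort the pairs of codewords into types and estimate the distance for each type. We replace this case analysis by one chain of cancellations in one matrix equation. The proof uses only the definitions and rank–nullity, and it gives the exact minimum distance.

## 1. The theorem

Let $\mathbb F$ be a finite field and let $k\ge1$. Write $\langle A\rangle$ for the row space of a matrix $A$. If $A,A'\in\mathbb F^{k\times m}$ have rank $k$, the subspace distance between their row spaces is

$$d_S(A,A')=2k-2\dim\big(\langle A\rangle\cap\langle A'\rangle\big).$$

The construction starts from the following data.

- For $i=1,2$, a set $\mathcal M_i\subseteq\mathbb F^{k\times n_i}$ of $N_i\geq 1$ matrices of rank $k$. Their row spaces are distinct and have minimum subspace distance $d_i$.
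- A set $\mathcal R\subseteq\mathbb F^{k\times n_2}$ of $N_R$ matrices that contains $0$, for example a linear rank-metric code. Its rank distance $d_R$ is the least value of $\operatorname{rk}(M-M')$ over distinct $M,M'\in\mathcal R$.

A one-element set is given the value $d_i=2k$ or $d_R=k$; see the remark at the end of Section 3.

**Theorem 1 (linkage; [1, Theorem 2.3]).** *The row spaces of the matrices in*

$$\mathcal G=\{(U\mid M):U\in\mathcal M_1,\ M\in\mathcal R\}\ \cup\ \{(0\mid U):U\in\mathcal M_2\}$$

*are $N_1N_R+N_2$ distinct $k$-dimensional subspaces of $\mathbb F^{n_1+n_2}$. Their minimum subspace distance is exactly*

$$d=\min\{d_1,\,d_2,\,2d_R\}.$$

In [1], $\mathcal R$ is assumed linear, and the first set is written as two subcodes, according as $M=0$ or $M\neq0$.

## 2. Previous proofs and what is new

The construction was found independently by Gluesing-Luerssen and Troha [1] and by Silberstein and Trautmann [2, Theorem 37, Corollary 39]. It extends a construction of Gluesing-Luerssen, Morrison and Troha [3, Theorem 5.1]. Later generalizations include [4–7], and [8] is a survey.

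The proof in [1] goes through the six kinds of pairs formed from its three subcodes, and splits the last kind in two.

The simplest earlier proof that I know is the one in Kurz [5, §3]; see also Heinlein [6, §5]. It rewrites the distance as

$$d_S(G,G')=2\operatorname{rk}\begin{pmatrix}G\\G'\end{pmatrix}-2k.$$

In its most economical form it then treats four cases.

| Pair | Argument | Distance |
|---|---|---|
| $(U\mid M),\ (U\mid M')$ with $M\neq M'$ | block elimination in the stacked matrix | $\ge 2d_R$ |
| $(U\mid M),\ (U'\mid M')$ with $U\ne U'$ | deleting columns of the stacked matrix | $\ge d_1$ |
| $(0\mid U),\ (0\mid U')$ with $U\neq U'$ | isometric embedding | $\ge d_2$ |
| $(U\mid M),\ (0\mid U')$ | trivial intersection | $2k$ |

The proofs of the generalizations in [6, §5] and [7, Lemma 4.1] divide the pairs in the same way. They also use echelon forms and the Etzion–Silberstein bound of subspace distance by the Hamming distance of pivot vectors.

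**What is new is the proof.** The earlier proofs are already elementary, and the simplification is in the structure of the argument. One argument covers every pair of codewords and replaces all four rows of the table. It needs no stacked-rank formula, block elimination, echelon form or result on lifted codes. Section 4 shows that the same argument, with one phrase changed, proves the improved and multi-block linkage constructions. We also check that the distance $d$ is attained, which the proof in [1] does not do for the term $2d_R$.

**Sources of the ideas.** The model is the proof that the vectors $(1,m)$ and $(0,1)$ span distinct lines. Suppose $xg=x'g'$ for two such vectors and nonzero scalars $x,x'$. Comparing first nonzero entries gives $x=x'$, and cancelling gives $g=g'$. We run this argument with matrices in place of scalars.

The individual ingredients are familiar. Describing a code through the subspaces its codewords share is standard; see, for example, [5, §1]. Normalizing the first nonzero block is used for spread and partial spread codes [9, 10]. Our last two cancellations appear, for single vectors, in the final subcase of the proof in [1]. I have not found them assembled into a proof without cases.

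## 3. Proof of Theorem 1

Two row spaces meet in dimension at least $t$ exactly when they share $t$ independent vectors. So for $k\times m$ matrices $A,A'$ of rank $k$, the definition of distance reads

$$d_S(A,A')\le 2(k-t)\iff XA=X'A'\ \text{ for some } X,X'\in\mathbb F^{t\times k}\text{ of rank }t.\tag{$*$}$$

Call the first nonzero block of $G\in\mathcal G$ its *head*. A head in position $i$ belongs to $\mathcal M_i$. It has rank $k$, and hence so does $G$.

**Size and lower bound.** Let $G,G'\in\mathcal G$ satisfy $d_S(G,G')=2(k-t)<d$. We show that $G=G'$.

Since $d\le2k$, we have $t\geq1$, and $(*)$ gives

$$XG=X'G'$$

with $X,X'$ of rank $t$. A head has independent rows, so it stays nonzero when multiplied by $X$ or $X'$. Comparing the first nonzero blocks of the two sides shows that the heads $U,U'$ are in the same position $i$ and that $XU=X'U'$. Now cancel three times in succession.

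1. By $(*)$, $d_S(U,U')\le2(k-t)<d_i$. Hence $U=U'$.
2. Then $XU=X'U$, and $U$ has independent rows. Hence $X=X'$.
3. Then $X(G-G')=0$, so $\operatorname{rk}(G-G')\le k-t<d_R$. Distinct members of $\mathcal G$ with the same head in the same position differ by a matrix $(0\mid M-M')$ of rank at least $d_R$. Hence $G=G'$.

Thus the $N_1N_R+N_2$ members of $\mathcal G$ are at pairwise distance at least $d$. Since $d>0$, their row spaces are distinct.

**The bound is attained.** If $d=2k$, any two codewords attain it. Otherwise $d$ comes from a pair of distinct matrices in $\mathcal M_1$, $\mathcal M_2$ or $\mathcal R$. The maps $U\mapsto(U\mid0)$ and $U\mapsto(0\mid U)$ embed $\mathcal M_1$ and $\mathcal M_2$ in $\mathcal G$ and preserve distances. For $M,M'\in\mathcal R$ at rank distance $d_R<k$, let the $k-d_R$ rows of $X$ be a basis of the left kernel of $M-M'$. Then $X(U\mid M)=X(U\mid M')$ for any $U\in\mathcal M_1$, so by $(*)$ these two codewords are at distance at most $2d_R$. ∎

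**Remark on one-element codes.** In [1], a one-element subspace code is assigned the distance $\min\{2k,\,2(n_i-k)\}$. This agrees with our convention unless $N_i=1$ and $n_i<2k$. In that case it is smaller, so Theorem 1 implies that the formula with the convention of [1] is still a lower bound.

With that convention, however, equality can fail. Take $k=n_1=n_2=1$, $\mathcal M_1=\mathcal M_2=\{(1)\}$ and $\mathcal R=\mathbb F$. The linkage code consists of all lines of $\mathbb F^2$ and has distance $2$, while the formula would give $0$.

The value $2k$ makes the formula exact for all inputs. It is also the value needed for the partial spreads in [1, Examples 3.3 and 3.4]. For rank-metric codes the two conventions agree, because $n_2\ge k$.

## 4. The same proof for later constructions

This section is not needed for Theorem 1. It records what the argument gives when "first nonzero block" is replaced by "first block of rank greater than $k-\delta$".

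Fix an integer $\delta$ with $1\le\delta\le k$, and subsets $J_1,\dots,J_\ell$ of $\{1,\dots,n\}$, which may overlap. The *$j$th block* of a matrix with $n$ columns is its submatrix on the columns $J_j$. Its *head* is its first block of rank greater than $k-\delta$.

**Theorem 2.** *Let $\mathcal G\subseteq\mathbb F^{k\times n}$ satisfy the following conditions.*

- *(a) Every member has a head, and the head has rank $k$.*
- *(b) Distinct heads in the same position are at subspace distance at least $2\delta$.*
- *(c) Distinct members with the same head in the same position are at rank distance at least $\delta$.*

*Then distinct members of $\mathcal G$ are at subspace distance at least $2\delta$.*

*Proof.* By (a), all members have rank $k$. Suppose $d_S(G,G')=2(k-t)<2\delta$. By $(*)$, write $XG=X'G'$ with $X,X'$ of rank $t>k-\delta$.

Multiplication by $X$ or $X'$ turns the head into a block of rank $t$ and does not raise the rank of any earlier block. So the heads $U,U'$ of $G,G'$ are in the same position, and $XU=X'U'$.

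By $(*)$ and (b), $U=U'$. Hence $X=X'$. Therefore $\operatorname{rk}(G-G')\le k-t<\delta$, and $G=G'$ by (c). ∎

Two known constructions are instances. In both, the constituent subspace codes have distance at least $2\delta$ and are given by one generator matrix per codeword. The rank-metric codes have distance at least $\delta$. These assumptions give (b) and (c), so only (a) needs checking.

**Improved linkage (Heinlein and Kurz [4, Theorem 18]).** The matrices $(U\mid M)$ are as in Theorem 1. In the matrices $(0\mid U)$, the block $U$ is now allowed $n_2+k-\delta$ columns. Let $J_1$ be the first $n_1$ columns and $J_2$ the last $n_2+k-\delta$ columns. A matrix $(0\mid U)$ has at most $k-\delta$ nonzero columns in $J_1$, so its head is $U$. Thus (a) holds.

**Multi-block linkage (Cossidente, Kurz, Marino and Pavese [7, Lemma 4.1]).** The matrices are

$$(M_1\mid\dots\mid M_{i-1}\mid U\mid M_{i+1}\mid\dots\mid M_\ell),\qquad 1\le i\le\ell .$$

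Here $U$ comes from the $i$th subspace code, $M_j$ comes from the $j$th rank-metric code, and $\operatorname{rk}M_j\le k-\delta$ for $j<i$. Take the $J_j$ to be the displayed blocks. The rank restriction says exactly that $U$ is the head, so (a) holds.

## References

1. H. Gluesing-Luerssen and C. Troha, *Construction of subspace codes through linkage*, Adv. Math. Commun. 10 (2016); arXiv:1505.02186.
2. N. Silberstein and A.-L. Trautmann, *Subspace codes based on graph matchings, Ferrers diagrams and pending blocks*, IEEE Trans. Inform. Theory 61 (2015); arXiv:1404.6723.
3. H. Gluesing-Luerssen, K. Morrison and C. Troha, *Cyclic orbit codes and stabilizer subfields*, arXiv:1403.1218.
4. D. Heinlein and S. Kurz, *Asymptotic bounds for the sizes of constant dimension codes and an improved lower bound*, arXiv:1705.03835.
5. S. Kurz, *A note on the linkage construction for constant dimension codes*, arXiv:1906.09780.
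6. D. Heinlein, *Generalized linkage construction for constant-dimension codes*, arXiv:1910.11195.
7. A. Cossidente, S. Kurz, G. Marino and F. Pavese, *Combining subspace codes*, arXiv:1911.03387.
8. S. Kurz, *Constructions and bounds for subspace codes*, arXiv:2112.11766.
9. F. Manganiello, E. Gorla and J. Rosenthal, *Spread codes and spread decoding in network coding*, arXiv:0805.0507.
10. E. Gorla and A. Ravagnani, *Partial spreads in random network coding*, arXiv:1306.5609.
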